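\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\wh}{\widehat}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Convergence in density to the initial data]
{Convergence in density to the initial data for the Schr\"odinger and wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Carleson's convergence problem for the Schr\"odinger equation when,
at each point, a set of times of density zero may be discarded. Any positive
Sobolev regularity is then sufficient. We show that square integrability is
not, even for continuous data. On the line the exact condition is
$\int|\wh f(\xi)|^2\log\log(10+|\xi|)\,d\xi<\infty$. On $\R^n$, $n\ge2$, a
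weight of order at least $(\log|\xi|)^{1-1/n}$ is necessary, and this also holds
for the wave equation. As an application, the quadratic variation in Wiener's
sense of the spherical partial integrals of an $L^2$ function can be unbounded
almost everywhere.
\end{abstract}
\maketitle

\section{Introduction}

In 1979 Carleson \cite{carleson} asked how smooth a function $f$ must be for
the free Schr\"odinger evolution of $f$ to return to $f$ almost everywhere as
$t\to0$. On the line the answer is $H^{1/4}$, by his work and that of Dahlberg
and Kenig \cite{dk}. On $\R^n$ the critical Sobolev exponent is $n/(2n+2)$, by
the example of Bourgain \cite{bourgain} and the theorems of Du, Guth and Li
\cite{dgl} and of Du and Zhang \cite{dz}. The endpoint for $n\ge3$ is the subject of the
recent preprint \cite{openai}. Less smoothness is needed if the time is confined
to a rapidly decreasing sequence; see Sj\"olin and Str\"omberg \cite{ss} and Dimou and
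Seeger \cite{ds}.

The divergence found in these spaces occurs at very few times. If $f\in H^s$ for
some $s>0$, then for almost every $x$ the solution at $x$ tends to $f(x)$ outside a
set of times of density zero. This follows from Plancherel's theorem,
and the argument uses only that $|\wh f(\xi)|^2\log(2+|\xi|)$ is integrable.
It leaves the question whether convergence in density, that is, approximate
continuity at $t=0$, requires any smoothness at all. Results on sequences of times
do not bear on this, since a sequence is a null set. We have not found the
question treated in the literature.

In this paper we show that some smoothness is required. On the line we determine
the exact amount: the logarithm can be replaced by $\log\log|\xi|$ and by nothing
smaller. In higher dimensions the answer is different, and a power of the
logarithm is needed. The results hold for all the groups $e^{it(-\Delta)^{a/2}}$,
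$a>0$, except for the wave group on the line. For $n\ge2$ we do not find the
exact power. We prove only that it lies between $1-1/n$ and $1$.

Our examples come from systems of particles moving along straight lines. The
particles start out evenly spread, and yet most points are crowded during
most of some time interval $[0,T(x)]$. On the line this is achieved by labelling the particles with
binary words and ordering their speeds lexicographically. The idea of ordering
the leaves of a tree so that one parameter selects a favorable branch at many levels
at once goes back to the divergent rearrangements of Haar series of Ul'yanov and
Olevskii, see \cite{olevskii}. It was also used by Karagulyan \cite{karagulyan} for
directional Hilbert transforms. In higher dimensions all speeds are equal, and each
particle is aimed at many Besicovitch sets, one for each time scale.

The theorems are stated in Section 2. In Section 3 we state four lemmas and
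deduce the theorems from them. Sections 4 to 7 contain the proofs of the lemmas,
and Section 8 contains the proof of a geometric claim used in the last of them. The
application to spherical partial integrals is given in Section 9.

\section{Main Theorems}

Fix $n\ge1$ and $a>0$. We write $\wh f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$ and
$$
U_tf(x)=\int_{\R^n}\wh f(\xi)\,e^{2\pi i(x\cdot\xi-t|\xi|^a)}\,d\xi .
$$
Up to a rescaling of time, $a=2$ gives the Schr\"odinger group and $a=1$ gives the
half-wave group. For $f\in L^2$ we take a representative of $U_tf(x)$ which is
measurable in $(x,t)$. By Fubini's theorem the statements below do not depend on
this choice. The letters $C,c$ denote positive constants which depend only on $n$
and $a$, and any further dependence is shown by a subscript. The Hardy--Littlewood
maximal operator is denoted by $M$.

If $Q(t)$ is a condition on $t$, we write
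$$
\D_T[Q]=\frac1T\,\bigl|\{t\in[0,T]:Q(t)\text{ holds}\}\bigr| .
$$
We say that $U_tf$ \emph{converges in density} if for almost every $x$
\begin{equation}\label{density}
\lim_{T\to0}\D_T\bigl[\,|U_tf(x)-f(x)|>\lambda\,\bigr]=0\quad\text{for all }\lambda>0 .
\end{equation}
By Chebyshev's inequality this follows from the Lebesgue point property
\begin{equation}\label{mean}
\lim_{T\to0}\frac1T\int_0^T|U_tf(x)-f(x)|^2\,dt=0 .
\end{equation}
Our examples violate (\ref{density}) in the strong form
\begin{equation}\label{blowup}
\limsup_{T\to0}\D_T\bigl[\,|U_tf(x)|>\lambda\,\bigr]=1\quad\text{for all }\lambda>0 .
\end{equation}

A \emph{weight} is a nondecreasing function $w:[0,\infty)\to[1,\infty)$, and $H^w$
is the space with norm $\|f\|_{H^w}^2=\int|\wh f(\xi)|^2w(|\xi|)\,d\xi$.

\begin{theorem}\label{thm1}
Let $n=1$ and $a\ne1$. For a weight $w$ the following are equivalent.
\begin{enumerate}
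\item[(i)] $\liminf_{R\to\infty}w(R)/\log\log R>0$.
\item[(ii)] For every $f\in H^w$, (\ref{mean}) holds for almost every $x$.
\item[(iii)] For every $f\in H^w$, (\ref{density}) holds for almost every $x$.
\end{enumerate}
If (i) fails, there is a bounded continuous $f\in H^w$ which satisfies
(\ref{blowup}) for almost every $x$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $n\ge2$ and $a>0$, and let $w$ be a weight with
$$
\liminf_{R\to\infty}\frac{w(R)}{(\log R)^{1-1/n}}=0 .
$$
Then there is a bounded continuous $f\in H^w$ which satisfies (\ref{blowup}) for
almost every $x$.
\end{theorem}

If $n=a=1$, then $U_tf(x)=f_+(x-t)+f_-(x+t)$, where $f_\pm$ are the parts of $f$
with positive and negative frequencies. In that case (\ref{mean}) is Lebesgue's
differentiation theorem. Taking $w=1$ in the two theorems, we see that this is the only
case in which $U_tf$ converges in density for all $f\in L^2$.

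For comparison we recall why the weight $\log(e+R)$ is always sufficient. Fix a
smooth function $0\le\chi\le1$ which equals $1$ for $|\xi|\le1$ and vanishes for
$|\xi|\ge2$. Let $P_j$ be the multiplier operator with symbol $\chi(2^{-j}\xi)$.
For $0\le t\le2^{-aj}$ the symbol of $U_t-P_j$ is bounded by
$C\min(1,2^{-j}|\xi|)^a$. Hence
$$
\int_{\R^n}\sum_{j\ge0}2^{aj}\int_0^{2^{-aj}}|U_tf(x)-P_jf(x)|^2\,dt\,dx
\le C\int_{\R^n}|\wh f(\xi)|^2\log(e+|\xi|)\,d\xi .
$$
If the right side is finite, the terms of the series tend to zero for almost every
$x$. Since $P_jf\to f$ almost everywhere, (\ref{mean}) follows.

\section{Main Argument}

Let $\Gamma\ge2$ be an integer. A \emph{system of size $\Gamma$} assigns to each
point $y\in\Gamma^{-1}\Z^n\cap[-2,2]^n$ a velocity $v_y\in\R^n$ with
$1\le|v_y|\le\Gamma$. We call these points \emph{particles}. The number of
particles near $x$ at time $t$ is
$$
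\rho(x,t)=\#\{y:\ |x-y-tv_y|_\infty\le\Gamma^{-1}\},
$$
where $|\cdot|_\infty$ is the maximum norm. Note that $\int\rho(x,t)\,dx\le C$ for
every $t$. We call the system \emph{$(L,\ep)$-crowded} if there is a measurable
function $T:[-1,1]^n\to(0,1]$, with finitely many values, such that
\begin{equation}\label{crowded}
\int_{[-1,1]^n}\D_{T(x)}\bigl[\,\rho(x,t)<L\,\bigr]\,dx\le\ep .
\end{equation}

The first lemma gives the positive half of Theorem \ref{thm1}. The second converts
particles into waves, and the last two supply the particles.

\begin{lemma}\label{lem1}
Let $n=1$, and let $f\in L^2$ with $\wh f=0$ on $[-2,2]$. Put
$f_k=P_kf-P_{k-1}f$. Then for almost every $x$
$$
\sup_{T>0}\frac1T\int_0^T|U_tf(x)|^2\,dt\le C\,Mf(x)^2+C\sum_{k\ge1}M(|f_k|^2)(x).
$$
\end{lemma}

\begin{lemma}\label{lem2}
Suppose that there is an $(L,\ep)$-crowded system of size $\Gamma$, where $0<\ep<1$ and
$L\ge\ep^{-2}$. If $a=1$, suppose also that $|v_y|=1$ for all $y$. Then for every
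integer $l\ge1$ there are a Schwartz function $f$ and a measurable function
$T:[-l,l]^n\to(0,1/l]$, with finitely many values, such that
$$
\|f\|_\infty\le C,\qquad \|f\|_2^2\le Cl^n,\qquad
\operatorname{supp}\wh f\subset\{|\xi|\le(l\Gamma)^C\},
$$
and
\begin{equation}\label{waves}
\int_{[-l,l]^n}\D_{T(x)}\bigl[\,|U_tf(x)|\le\ep\sqrt L\,\bigr]\,dx\le C\ep\,l^n .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem3}
Let $n=1$ and $0<\ep<1$. For every integer $L\ge L_0(\ep)$ there is an
$(L,\ep)$-crowded system whose size satisfies $\log\log\Gamma\le CL$.
\end{lemma}

\begin{lemma}\label{lem4}
Let $n\ge2$ and $0<\ep<1$. For every integer $L\ge L_0(\ep,n)$ there is an
$(L,\ep)$-crowded system, with $|v_y|=1$ for all $y$, whose size satisfies
$\log\Gamma\le C_\ep L^{n/(n-1)}$.
\end{lemma}

We first show that (i) implies (ii) in Theorem \ref{thm1}. We add weak type
estimates in the manner of Stein and Weiss \cite{sw}. If $F_k\ge0$ and
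$|\{F_k>s\}|\le b_k/s$ for all $s>0$, then
\begin{equation}\label{adding}
\Bigl|\Bigl\{\sum_{k\ge1}F_k>s\Bigr\}\Bigr|\le\frac Cs\sum_{k\ge1}b_k\log(1+k).
\end{equation}
Indeed, split $F_k$ into three parts according as $F_k\le s/(4k^2)$,
$s/(4k^2)<F_k\le s$, or $F_k>s$. The first parts add up to at most $s/2$. The
third parts all vanish outside a set of measure at most $\sum b_k/s$. The second part of
$F_k$ has integral at most $b_k(1+\log(4k^2))$, and Chebyshev's inequality gives
(\ref{adding}).

Now assume (i), let $f\in H^w$, and put $g=f-P_Kf$ with $K\ge1$. The Fourier
transform of $P_Kf$ is integrable, so $U_tP_Kf\to P_Kf$ uniformly as $t\to0$. By
Lemma \ref{lem1}, almost everywhere
$$
\limsup_{T\to0}\frac1T\int_0^T|U_tf-f|^2\,dt
\le C\,(Mg)^2+C\sum_{k\ge1}M(|g_k|^2).
$$
By the maximal theorem and (\ref{adding}), the set where the right side exceeds
$s$ has measure at most
$$
\frac Cs\int_{|\xi|\ge2^K}|\wh f(\xi)|^2\log\log(10+|\xi|)\,d\xi .
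$$
This tends to zero as $K\to\infty$, which proves (ii). We have already noted that (ii)
implies (iii).

It remains to construct the examples. Put $\Phi(R)=\log\log R$ if $n=1$, and
$\Phi(R)=(\log R)^{1-1/n}$ if $n\ge2$, and suppose that $\liminf w(R)/\Phi(R)=0$.
For $l=1,2,\dots$ we shall choose a Schwartz function $h_l$ and a measurable
function $T_l:[-l,l]^n\to(0,1/l]$ with finitely many values. Given the previous
choices, let
$$
B_l=l+1+\sum_{k<l}\|\wh{h_k}\|_1,\qquad
t_l=\min_{k<l}\,\min_xT_k(x),
$$
with $t_1=1$. We require
\begin{gather}
\|h_l\|_\infty+\|h_l\|_{H^w}\le2^{-l}t_l^{1/2},\label{small}\\
\int_{[-l,l]^n}\D_{T_l(x)}\bigl[\,|U_th_l(x)|\le B_l\,\bigr]\,dx\le C2^{-l}.\label{large}
\end{gather}

To achieve this, let $\ep=2^{-l}l^{-n}$ and $L=\lfloor c_l\Phi(R)\rfloor$, and take the system
provided by Lemma \ref{lem3} or Lemma \ref{lem4}. If $c_l$ is small enough, then for
all large $R$ the number $(l\Gamma)^C$ in Lemma \ref{lem2} is at most $R$. Let $h_l$ be
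$B_l/(\ep\sqrt L)$ times the function given by that lemma, and let $T_l$ be the
corresponding time function. Then (\ref{large}) is (\ref{waves}). The left side
of (\ref{small}) is at most $C_lB_l\,(w(R)/\Phi(R))^{1/2}$, so (\ref{small}) holds
for a suitable large $R$.

By (\ref{small}), the sum $f=\sum h_l$ is a bounded continuous function in $H^w$, and
the tail $r_l=\sum_{k>l}h_k$ satisfies $\|r_l\|_2^2\le4^{-l}t_{l+1}$. Since $t_{l+1}\le T_l\le1$,
$$
\int_{[-l,l]^n}\D_{T_l(x)}\bigl[\,|U_tr_l(x)|>1\,\bigr]\,dx
\le\frac1{t_{l+1}}\int_0^1\|U_tr_l\|_2^2\,dt\le4^{-l}.
$$
We also have $|U_th_k|\le\|\wh{h_k}\|_1$. Hence $|U_tf(x)|>l$ whenever
$|U_th_l(x)|>B_l$ and $|U_tr_l(x)|\le1$, apart from a null set of $(x,t)$. Together with (\ref{large}) this gives
$$
\sum_{l\ge1}\int_{[-l,l]^n}\D_{T_l(x)}\bigl[\,|U_tf(x)|\le l\,\bigr]\,dx<\infty .
$$
For almost every $x$ the integrands therefore tend to zero as $l\to\infty$. Since $T_l(x)\le1/l$, this
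proves (\ref{blowup}). In particular (iii) fails whenever (i) does. Both
theorems are thus reduced to the four lemmas.

\section{Proof of Lemma 1}

We have $f=\sum_{k\ge1}f_k$ in $L^2$. A subsequence of the partial sums of
$\sum U_tf_k(x)$ converges to $U_tf(x)$ for almost every $(x,t)$. By Fatou's lemma it is
enough to bound the averages of each partial sum, at every $x$, by the right side of the asserted
inequality. So all sums below are over $1\le k\le K$ for some $K$. By translation we may take
$x=0$. Fix $T$, and fix a smooth function $\psi$ which equals $1$ for
$1/2\le|\xi|\le2$ and is supported in $1/4\le|\xi|\le4$.

Consider first the indices with $2^{ka}T\le1$. For $0\le t\le T$, the function
$U_tf_k-f_k$ is obtained from $f_k$ by the multiplier
$\psi(2^{-k}\xi)(e^{-2\pi it|\xi|^a}-1)$. Its kernel is bounded by
$C2^{ka}T\cdot2^k(1+2^k|y|)^{-2}$. The sum of the $f_k$ over these indices is either zero or
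of the form $P_jf$. Therefore
\begin{equation}\label{low}
\Bigl|\sum_{2^{ka}T\le1}U_tf_k(0)\Bigr|\le C\,Mf(0)+C\sup_kMf_k(0).
\end{equation}
This is acceptable, because $(Mf_k)^2\le M(|f_k|^2)$.

For the indices with $2^{ka}T>1$ we localize the change of variables which gives
the sharp smoothing estimate of Kenig, Ponce and Vega \cite{kpv}. Put
$$
v_k=2^{k(a-1)},\qquad r_k=v_kT>2^{-k}.
$$
Let $g$ be supported in $[0,T]$ with $\|g\|_2=1$, and let
$H_k(\xi)=\psi(2^{-k}\xi)\,\wh g(|\xi|^a)$. Then
$$
\int_0^TU_tf_k(0)\,g(t)\,dt=\int\wh{f_k}(\xi)H_k(\xi)\,d\xi=\int f_k(y)\wh{H_k}(y)\,dy .
$$
Define
$$
\gamma_k=\int_{2^{(k-2)a}}^{2^{(k+2)a}}\bigl(|\wh g(\tau)|^2+T^{-2}|\wh g\,'(\tau)|^2\bigr)\,d\tau .
$$
These intervals have bounded overlap and $\|\wh g\,'\|_2\le2\pi T$, so
$\sum\gamma_k\le C$. The substitution $\tau=|\xi|^a$ gives
$$
\|H_k\|_2^2\le\frac{C\gamma_k}{v_k},\qquad
\|H_k'\|_2^2\le\bigl(2^{-2k}+v_k^2T^2\bigr)\frac{C\gamma_k}{v_k}\le\frac{Cr_k^2\gamma_k}{v_k}.
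$$
By the Cauchy--Schwarz inequality and Plancherel's theorem,
\begin{align*}
\Bigl|\int f_k\wh{H_k}\Bigr|^2
&\le\int\frac{|f_k(y)|^2}{1+(y/r_k)^2}\,dy\ \int\bigl(1+(y/r_k)^2\bigr)|\wh{H_k}(y)|^2\,dy\\
&\le C\,r_kM(|f_k|^2)(0)\,\frac{\gamma_k}{v_k}=C\,T\gamma_k\,M(|f_k|^2)(0).
\end{align*}
We take square roots, sum in $k$ by the Cauchy--Schwarz inequality, and take the
supremum over $g$. The result is
$$
\frac1T\int_0^T\Bigl|\sum_{2^{ka}T>1}U_tf_k(0)\Bigr|^2dt\le C\sum_kM(|f_k|^2)(0).
$$
With (\ref{low}) this proves the lemma.

\section{Proof of Lemma 2}

Let $\Lambda=C_0\Gamma^3$, where $C_0$ is a large constant. We choose $\kappa>0$
and frequencies $\xi_y$ whose group velocities are proportional to the velocities of the particles:
\begin{equation}\label{group}
a|\xi_y|^{a-2}\xi_y=\kappa v_y,\qquad\min_y|\xi_y|=\Lambda .
\end{equation}
If $a=1$, take $\kappa=1$ and $\xi_y=\Lambda v_y$. If $a\ne1$, the first equation
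determines $\xi_y$, with $|\xi_y|=(\kappa|v_y|/a)^{1/(a-1)}$, and the second then
determines $\kappa$. In either case $|\xi_y|\le\Gamma^C$ and
$\kappa\ge\Gamma^{-C}$, since $1\le|v_y|\le\Gamma$ and $\Gamma\ge2$. By Taylor's
formula and (\ref{group}), for $|\eta|\le1$,
\begin{equation}\label{taylor}
\frac1\kappa\,\Bigl||\xi_y+\Gamma\eta|^a-|\xi_y|^a-\kappa\Gamma\,v_y\cdot\eta\Bigr|
\le\frac{C|v_y|\Gamma^2}{|\xi_y|}\le\frac1{20},
\end{equation}
provided $C_0$ is large enough.

Fix a Schwartz function $\phi$ such that $\wh\phi\ge0$, $\int\wh\phi=1$, and
$\wh\phi$ is supported in $|\eta|\le1/(20n)$. Let
$$
\phi_y(x)=\phi(\Gamma(x-y))\,e^{2\pi i\xi_y\cdot x}.
$$
For $0\le t\le1$, (\ref{taylor}) shows that
$$
|U_{t/\kappa}\phi_y(x)|=\Bigl|\int\wh\phi(\eta)\,
e^{2\pi i(\Gamma\eta\cdot(x-y-tv_y)+e(\eta))}\,d\eta\Bigr|,
$$
where $e(\eta)$ is real and $|e(\eta)|\le1/20$. Consequently
\begin{equation}\label{packet}
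|U_{t/\kappa}\phi_y(x)|\ge\cos(\pi/5)>\tfrac12
\quad\text{if }|x-y-tv_y|_\infty\le\Gamma^{-1}.
\end{equation}

Let $q=\lceil(l/\kappa)^{1/a}\rceil$, so that $q\le(l\Gamma)^C$. With independent random
signs $\sigma_{p,y}$, define
$$
F(x)=\sum_{p\in\Z^n,\ |p|_\infty\le lq}\ \sum_y\sigma_{p,y}\,\phi_y(x-2p),\qquad f(x)=F(qx).
$$
Each point of $\Gamma^{-1}\Z^n$ occurs at most $3^n$ times as $y+2p$. Hence
$\|f\|_\infty\le C$ and $\|f\|_1\le Cl^n$, and so $\|f\|_2^2\le Cl^n$. The support of $\wh f$ is as asserted.
These bounds hold for every choice of signs.

We use Erd\H os's form of the Littlewood--Offord inequality \cite{erdos}: if at
least $L$ of the complex numbers $z_j$ have modulus at least $1/2$, then
$$
\PP\Bigl(\Bigl|\sum\pm z_j\Bigr|\le s\Bigr)\le\frac{Cs}{\sqrt L}\qquad\text{for }s\ge1 .
$$
(Apply the real version to the real or to the imaginary parts.) Let $T_0$ be
the function in (\ref{crowded}). If $x\in[-1,1]^n$, $0\le t\le1$ and $\rho(x,t)\ge L$, then
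(\ref{packet}) gives
$\PP(|U_{t/\kappa}F(x+2p)|\le\ep\sqrt L)\le C\ep$ for each $p$ in the sum. By
(\ref{crowded}) there is therefore a choice of signs for which
$$
\sum_{|p|_\infty\le lq}\int_{[-1,1]^n}
\D_{T_0(x)}\bigl[\,|U_{t/\kappa}F(x+2p)|\le\ep\sqrt L\,\bigr]\,dx\le C\ep\,(lq)^n .
$$
The cubes $q^{-1}([-1,1)^n+2p)$ cover $[-l,l]^n$. On each of them put
$$
T(x)=\kappa^{-1}q^{-a}\,T_0(qx-2p)\le1/l .
$$
Since $U_tf(x)=U_{q^at}F(qx)$, a change of variables gives (\ref{waves}).

\section{Proof of Lemma 3}

Let $K=16L$, and put
$$
\ell_i=K^{4^i/2}\quad(1\le i\le K+1),\qquad\Gamma=\ell_{K+1}.
$$
Then $\log\log\Gamma\le CL$. It is convenient to multiply all positions and times
by $\Gamma$. The particles are then the integers in $[-2\Gamma,2\Gamma]$, the point $x$
ranges over $[-\Gamma,\Gamma]$, and $\rho(x,t)$ counts the particles within distance
$1$ of $x$.

For $1\le i\le K$ let $\beta_i:\R\to\{0,1\}$ be constant on each interval
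$[k\ell_i,(k+1)\ell_i)$, $k\in\Z$. We call these the intervals of level $i$. All
values are chosen independently, each with probability $1/2$. Every point $x$ thus
has a word $\beta(x)=(\beta_1(x),\dots,\beta_K(x))$. For $b\in\{0,1\}^K$ let
$$
\pi(b)=\sum_{i=1}^Kb_i4^i,\qquad \pi_0=\pi(1,\dots,1)<2\cdot4^K .
$$
The function $\pi$ is injective, and it arranges the words lexicographically
starting from the last letter. Define
$$
v_y=K^{\pi_0-\pi(\beta(y))},\qquad T(x)=K^{\pi(\beta(x))-\pi_0}.
$$
Then $1\le v_y\le\Gamma$ and $T\le1$.

Call $x$ \emph{good} if $\operatorname{dist}(x,\ell_i\Z)>\ell_iK^{-2}$ for all
$i\le K$. The points which are not good make up a proportion at most $2/K$ of
$[-\Gamma,\Gamma]$. Fix a good $x$ and a number $s\in[K^{-1/2},1]$. We condition on the
word $\beta(x)$ and estimate $\rho(x,t)$ at the time $t=sT(x)$.

For each $i$ with $\beta_i(x)=1$, let $\mathcal B_i$ be the set of the $2^{i-1}$ words
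$b$ such that $b_i=0$ and $b_k=\beta_k(x)$ for all $k>i$. These sets are disjoint. A
particle with word $b\in\mathcal B_i$ travels in time $t$ the distance
$$
D_b=sK^{\pi(\beta(x))-\pi(b)} .
$$
Since $\sum_{k<i}4^k<4^i/3$, the exponent lies between $\frac23 4^i$ and $\frac43 4^i$. Therefore
\begin{equation}\label{travel}
\ell_i\le D_b\le\ell_{i+1}K^{-2}\qquad(b\in\mathcal B_i).
\end{equation}
Let $E_b$ be the event that $\beta(x-D_b)=b$. On this event the particle
$\lfloor x-D_b\rfloor$ has the word $b$, because the $\ell_i$ are integers, and so it is
counted in $\rho(x,t)$. Different words belong to different particles. Thus
$\rho(x,t)\ge\sum_b1_{E_b}$, where $b$ runs over the union of the $\mathcal B_i$.

Let $b\in\mathcal B_i$. Since $x$ is good, the upper bound in (\ref{travel}) shows that $x$ and
$x-D_b$ lie in the same interval of level $k$ for every $k>i$. Hence $E_b$ is a
condition only on the letters $\beta_k(x-D_b)$ with $k\le i$. Now fix $k$, and consider all
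the $D_b$ with $b\in\mathcal B_i$ and $i\ge k$. Each of them is at least $\ell_k$, and any two differ
by a factor of at least $K$. It follows that the corresponding points $x-D_b$, together with $x$, lie in
distinct intervals of level $k$. So the events $E_b$ are conditionally
independent, and $E_b$ has conditional probability $2^{-i}$ for $b\in\mathcal B_i$.

The sum $\sum_b1_{E_b}$ therefore has conditional mean
$$
\mu=\tfrac12\,\#\{i:\beta_i(x)=1\}
$$
and conditional variance at most $\mu$. By Chebyshev's inequality we have $\mu\ge K/8=2L$, except with
probability $4/K$. When $\mu\ge2L$, the conditional probability that
$\rho(x,t)<L$ is at most $4/\mu\le2/L$. We average over $x$ and over $s\in[0,1]$ and return to the
original scale. The expectation of the integral in (\ref{crowded}) is then at most
$$
2\Bigl(K^{-1/2}+\frac2K+\frac4K+\frac2L\Bigr).
$$
This is less than $\ep$ for large $L$, so some choice of the $\beta_i$ gives a
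crowded system.

\section{Proof of Lemma 4}

Let $d=n-1$, and write the points of $\R^n$ as $(s,z)$ with $s\in\R$ and $z\in\R^d$. Put
$A=2^{n+3}/\ep$. Let $m$ be the least integer with $(m/24)^d\ge2L$, and set
$$
N=2^m,\qquad\Sigma=\{0,1/N,\dots,(N-1)/N\}^d .
$$
Throughout this section and the next, $m$ is large in terms of $A$ and $n$. We use the
following random choice of slopes.

\begin{claim}\label{claim}
There is a stationary random function $\Theta:\R^n\to\Sigma$ with the following
properties.
\begin{enumerate}
\item[(a)] $\Theta(x)$ and $\Theta(x')$ are independent if $|x-x'|>C_A$.
\item[(b)] $p(\theta):=\PP(\Theta(0)=\theta)\le1-c_A$ for every $\theta\in\Sigma$.
\item[(c)] Except with probability $C_AN^{-2}$, $\Theta$ is constant on the ball
$B(0,N^{-3})$.
\item[(d)] Call $\theta\in\Sigma$ \emph{aimed at $x$} if $\Theta(x+(s,z))=\theta$ whenever
$2\le s\le A+1$ and $|z-s\theta|_\infty\le1/(4N)$. With probability at least
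$c_Am^{-d}$, at least $(m/24)^d$ slopes are aimed at $0$.
\end{enumerate}
\end{claim}

The claim is proved in the next section. With $c_A$ as in (d), let
$$
J=\lceil c_A^{-1}m^d\log A\rceil,\qquad\Gamma=N^{6J+4},\qquad
\alpha_j=N^{-2j},\qquad\tau_j=N^{-4j}.
$$
Then $\log\Gamma\le C_\ep m^n\le C_\ep L^{n/(n-1)}$, as required.

For a word $\omega=(\theta_1,\dots,\theta_j)\in\Sigma^j$, $0\le j\le J$, let
$\sigma(\omega)=\sum_{i\le j}\alpha_i\theta_i$. Then $|\sigma(\omega)|\le1$. We denote by
$\omega|i$ the word formed by the first $i$ letters of $\omega$. To each word $\omega$ of length
$j-1$, $1\le j\le J$, we attach an independent copy $\Theta_\omega$ of $\Theta$, said to be of
level $j$, and the linear map
$$
\Psi_\omega(s,z)=\Bigl(\frac s{\tau_j},\ \frac{z-s\,\sigma(\omega)}{\alpha_j\tau_j}\Bigr).
$$
Every $y\in\R^n$ now has a word $\omega(y)\in\Sigma^J$, defined one letter at a time:
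if the first $j-1$ letters form the word $\omega$, then the $j$-th letter is
$\Theta_\omega(\Psi_\omega y)$. The first $j$ letters depend only on the levels up to $j$. We set
$$
v(\omega)=-\frac{(1,\sigma(\omega))}{|(1,\sigma(\omega))|},\qquad v_y=v(\omega(y)).
$$

Fix $x\in[-1,1]^n$ and write $\omega_j=\omega(x)|j$. We call the level $j$
\emph{stable} if $\Theta_{\omega_{j-1}}$ is constant on the ball
$B(\Psi_{\omega_{j-1}}x,N^{-3})$. We call it \emph{rich} if, for the function
$\Theta_{\omega_{j-1}}$, at least $2L$ slopes are aimed at $\Psi_{\omega_{j-1}}x$. We
condition on the earlier levels and use stationarity. By (c), all levels are
stable except with probability $C_AJN^{-2}$. By (d), some level is rich
except with probability $(1-c_Am^{-d})^J\le1/A$. Put $T(x)=A\tau_j$, where $j$ is
the first rich level, and put $T(x)=1$ if there is none.

Fix $r\in[4/A,1]$. We condition on the event that $j$ is the first rich level and all earlier
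levels are stable, and on all the functions of levels up to $j$. The later levels are
independent of these data. We shall show that, at the time $t=rT(x)\in[4\tau_j,A\tau_j]$,
\begin{equation}\label{goal}
\PP(\rho(x,t)<L)\le C_A/L .
\end{equation}

Let $\Sigma'$ be the set of slopes aimed at $\Psi_{\omega_{j-1}}x$. Let $\Omega$ be the set
of words $\omega=(\theta_1,\dots,\theta_J)$ with $\omega|(j-1)=\omega_{j-1}$ and
$\theta_j\in\Sigma'$. For $\omega\in\Omega$, let $y_\omega$ be a point of $\Gamma^{-1}\Z^n$
nearest to
$$
x-tv(\omega)=x+t_\omega\,(1,\sigma(\omega)),\qquad\text{where }t/\sqrt2\le t_\omega\le t .
$$
It lies in $[-2,2]^n$, so it is a particle. Each map $\Psi$ has norm at most $CN^{6J}$. Hence for $1\le i\le J$
\begin{equation}\label{position}
\Psi_{\omega|(i-1)}(y_\omega-x)=\frac{t_\omega}{\tau_i}\,\bigl(1,u_i(\omega)\bigr)+O(N^{-4}),
\end{equation}
where
$$
u_i(\omega)=\sum_{k\ge i}\frac{\alpha_k}{\alpha_i}\,\theta_k=\theta_i+O(N^{-2}).
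$$

For $i<j$ the vector (\ref{position}) has length at most $CAN^{-4}<N^{-3}$. By
stability and induction on $i$, the first $j-1$ letters of $\omega(y_\omega)$ are those of
$\omega(x)$. For $i=j$ the vector (\ref{position}) is a point $(s,z)$ with $2\le s\le A+1$ and
$|z-s\theta_j|_\infty\le CAN^{-2}\le1/(4N)$. Since $\theta_j\in\Sigma'$, the $j$-th letter of
$\omega(y_\omega)$ is $\theta_j$. Therefore $\omega(y_\omega)=\omega$ on the event
$$
E_\omega=\bigl\{\Theta_{\omega|(i-1)}(\Psi_{\omega|(i-1)}y_\omega)=\theta_i
\text{ for all }i>j\bigr\},
$$
and on this event $y_\omega$ is counted in $\rho(x,t)$. Different words belong to
different particles, so
$$
\rho(x,t)\ge\sum_{\theta\in\Sigma'}Z_\theta,\qquad
Z_\theta=\sum_{\omega\in\Omega:\ \theta_j=\theta}1_{E_\omega}.
$$
We have $\PP(E_\omega)=\prod_{i>j}p(\theta_i)$, and hence $\EE Z_\theta=1$. The variables $Z_\theta$
are independent, because they involve disjoint families of copies of $\Theta$.

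To estimate $\EE Z_\theta^2$, let $\omega,\omega'\in\Omega$ first differ in the letter with
index $k>j$. For $i>k$ the events $E_\omega$ and $E_{\omega'}$ involve different functions of level
$i$. For $j<i\le k$ they involve the same function, evaluated at two points. We claim that these points are far apart if
$(j+k)/2\le i\le k$. Write $u=u_i(\omega)$ and $u'=u_i(\omega')$. Since
$|\theta_k-\theta_k'|_\infty\ge1/N$, we have $|u-u'|\ge\frac12N^{-1-2(k-i)}$. The identity
$$
t_\omega(u-u')=(t_\omega u-t_{\omega'}u')-(t_\omega-t_{\omega'})u'
$$
shows that $|t_\omega(1,u)-t_{\omega'}(1,u')|\ge c\,t_\omega|u-u'|$. By (\ref{position}), the
distance between the two points is at least
$$
cN^{4(i-j)-2(k-i)-1}-1\ge cN-1,
$$
where we used $k-i\le i-j$ and $i>j$. By (a), the two values are independent. At the
levels $j<i<(j+k)/2$ we keep only the condition imposed by $E_\omega$. Using (b) for
$(j+k)/2\le i<k$, we obtain
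$$
\PP(E_\omega\cap E_{\omega'})\le\PP(E_\omega)\,(1-c_A)^{\lfloor(k-j)/2\rfloor}\prod_{i\ge k}p(\theta_i').
$$
We sum over $\omega'$ for fixed $k$, then over $k$ and $\omega$, and add the diagonal terms. This gives
$$
\EE Z_\theta^2\le1+\sum_{k>j}(1-c_A)^{\lfloor(k-j)/2\rfloor}\le C_A .
$$
Since $\#\Sigma'\ge2L$, Chebyshev's inequality gives (\ref{goal}).

Finally we average over $r\in[0,1]$ and integrate in $x$. The expectation of the integral in
(\ref{crowded}) is at most
$$
2^n\Bigl(\frac4A+\frac1A+\frac{C_AJ}{N^2}+\frac{C_A}L\Bigr).
$$
For large $L$ this is at most $2^{n+3}/A=\ep$. This proves Lemma \ref{lem4}, given the claim.

\section{Proof of Claim 1}

We start from a standard form of the Besicovitch construction, compare Keich
\cite{keich}. For $\vartheta=\sum_{i=1}^mb_i2^{-i}$ with $b_i\in\{0,1\}$, let
$$
\ell_\vartheta(s)=\sum_{i=1}^mb_i2^{-i}\Bigl(s-\frac im\Bigr).
$$
This is a line of slope $\vartheta$. If $s\ge2$, the numbers $s-i/m$ are at least $1$ and decrease with
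$i$. Considering the first digit at which two slopes differ, we get
\begin{equation}\label{apart}
|\ell_\vartheta(s)-\ell_{\vartheta'}(s)|\ge1/N\qquad(s\ge2,\ \vartheta\ne\vartheta').
\end{equation}

For $0\le s\le1/2$ and $\zeta\in\R$, let $\nu(s,\zeta)$ be the number of $\vartheta$ with
$|\zeta-\ell_\vartheta(s)|<1/(4N)$. Then $\int\nu(s,\zeta)\,d\zeta=1/2$. Let
$k=\lfloor sm\rfloor$. The terms with $i>k$ contribute at most
$\sum_{i>k}2^{-i}(i-k)/m\le2^{1-k}/m$ to $|\ell_\vartheta(s)|$, and the sum of the other terms takes at most $2^k$
values. Hence the support of $\nu(s,\cdot)$ has measure at most
$4/m+2^{k-m}\le6/m$. It follows that
\begin{equation}\label{mass}
\int_{\{\zeta:\ \nu(s,\zeta)\ge m/24\}}\nu(s,\zeta)\,d\zeta\ge\frac14 .
\end{equation}
Next we use C\'ordoba's argument \cite{cordoba}. The strips around two different lines meet in
a set of area $(2N)^{-2}|\vartheta-\vartheta'|^{-1}$. Summing over pairs gives
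$\int_0^{1/2}\int\nu^2\,d\zeta\,ds\le Cm$. Thus $\int\nu(s,\zeta)^2\,d\zeta\le Cm$ for all $s$ in a set of
measure at least $1/4$. For these $s$, (\ref{mass}) and the Cauchy--Schwarz inequality show that
$|\{\zeta:\nu(s,\zeta)\ge m/24\}|\ge c/m$. Consequently the set
$$
G=\{(s,z):\ 0\le s\le1/2,\ \nu(s,z_k)\ge m/24\text{ for }k=1,\dots,d\}
$$
has measure at least $cm^{-d}$.

For $\theta=(\vartheta_1,\dots,\vartheta_d)\in\Sigma$ define the tube
$$
Y_\theta=\{(s,z):\ 2\le s\le A+2,\ |z_k-\ell_{\vartheta_k}(s)|<1/(2N)\text{ for }k=1,\dots,d\}.
$$
By (\ref{apart}) the tubes are disjoint, and each has volume $AN^{-d}$. They lie,
together with $G$, in a ball $B(0,R_0)$ with $R_0=CA$. For each $x\in G$ there are at least
$(m/24)^d$ slopes $\theta$ such that
\begin{equation}\label{aim}
x+(s,z)\in Y_\theta\quad\text{whenever }2\le s\le A+1,\ |z-s\theta|_\infty\le1/(4N).
\end{equation}

Take a Poisson point process of unit intensity in $\R^n$. Call one of its points
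\emph{isolated} if no other point of the process lies within distance $2R_0$ of it. Put
$\Theta=\theta$ on $q+Y_\theta$ for every isolated point $q$, and put $\Theta=0$ elsewhere. This is
well defined and stationary. The value $\Theta(x)$ depends only on the process in the closed ball
of radius $3R_0$ about $x$, which gives (a).

Let $\gamma=\exp(-|B(0,2R_0)|)$. For a measurable set $F\subset B(0,R_0)$, the expected
number of isolated points in $-F$ is $\gamma|F|$, and there is never more than one. So $\gamma|F|$ is the
probability that $0\in q+F$ for some isolated $q$. With $F=G$, this and (\ref{aim}) give (d).
With $F=Y_\theta$ we get $p(\theta)=\gamma AN^{-d}$ for $\theta\ne0$, and so
$p(0)=1-\gamma A(1-N^{-d})$. This gives (b). Finally, if $\Theta$ is not constant on
$B(0,N^{-3})$, then for some point $q$ of the process, $-q$ lies within distance $N^{-3}$ of the
boundary of a tube. The set of such $q$ has measure at most
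$C_AN^d\cdot N^{-(d-1)}N^{-3}=C_AN^{-2}$. This gives (c), and the claim is proved.

\section{An Application}

For $f\in L^2(\R^n)$ let
$$
S_rf(x)=\int_{|\xi|<r}\wh f(\xi)\,e^{2\pi ix\cdot\xi}\,d\xi,
$$
so that $S_rf=0$ for $r\le0$. Following Wiener \cite{wiener}, we measure the quadratic
variation of $r\mapsto S_rf(x)$ at step $h$ by
$$
V_hf(x)=\frac1h\int_{-\infty}^\infty|S_{r+h}f(x)-S_rf(x)|^2\,dr .
$$
By Plancherel's theorem, $\int V_hf\,dx=\|f\|_2^2$ for every $h>0$.

\begin{theorem}\label{thm3}
If $n=1$, then $\sup_{j\ge0}V_{2^j}f<\infty$ almost everywhere for every $f\in L^2$. If
$n\ge2$ and $w$ is as in Theorem \ref{thm2}, then there is a bounded continuous $f\in H^w$
with $\sup_{j\ge0}V_{2^j}f=\infty$ almost everywhere.
\end{theorem}

\begin{proof}
Take $a=1$. If $\wh f$ has compact support, then Fubini's theorem gives
$$
\int\bigl(S_{r+h}f(x)-S_rf(x)\bigr)e^{-2\pi irt}\,dr=\frac{e^{2\pi iht}-1}{2\pi it}\,U_tf(x).
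$$
Both sides define bounded operators from $L^2(\R^n)$ to $L^2(\R^{n+1})$, so the identity extends to all $f\in L^2$. By Plancherel's
theorem in $r$, for each $h$ and almost every $x$,
$$
V_hf(x)=\int|U_tf(x)|^2\,\frac{\sin^2(\pi ht)}{\pi^2ht^2}\,dt .
$$
If $n=1$, then $U_tf(x)=f_+(x-t)+f_-(x+t)$, so the right side is at most
$CM(|f_+|^2+|f_-|^2)(x)$. This is finite almost everywhere. In any dimension the right side is at
least $cT^{-1}\int_0^T|U_tf(x)|^2\,dt$ for $1/(4h)\le T\le1/(2h)$. For the function of
Theorem \ref{thm2} these averages are unbounded as $T\to0$, for almost every $x$, by (\ref{blowup}).
\end{proof}

Theorem \ref{thm3} does not decide whether $S_rf\to f$ almost everywhere for all
$f\in L^2(\R^n)$. For $n\ge2$ that problem remains open; see \cite{zhang}.

\begin{thebibliography}{99}

\bibitem{bourgain} J. Bourgain, \emph{A note on the Schr\"odinger maximal function},
J. Anal. Math. \textbf{130} (2016), 393--396.

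\bibitem{carleson} L. Carleson, \emph{Some analytic problems related to statistical
mechanics}, Euclidean Harmonic Analysis (College Park, 1979), Lecture Notes in Math. 779,
Springer, 1980, 5--45.

\bibitem{cordoba} A. C\'ordoba, \emph{The Kakeya maximal function and the spherical
summation multipliers}, Amer. J. Math. \textbf{99} (1977), 1--22.

\bibitem{dk} B. E. J. Dahlberg and C. E. Kenig, \emph{A note on the almost everywhere
behavior of solutions to the Schr\"odinger equation}, Harmonic Analysis (Minneapolis, 1981),
Lecture Notes in Math. 908, Springer, 1982, 205--209.

\bibitem{ds} E. Dimou and A. Seeger, \emph{On pointwise convergence of Schr\"odinger
means}, Mathematika \textbf{66} (2020), 356--372.

\bibitem{dgl} X. Du, L. Guth and X. Li, \emph{A sharp Schr\"odinger maximal estimate in
$\R^2$}, Ann. of Math. (2) \textbf{186} (2017), 607--640.

\bibitem{dz} X. Du and R. Zhang, \emph{Sharp $L^2$ estimates of the Schr\"odinger maximal
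function in higher dimensions}, Ann. of Math. (2) \textbf{189} (2019), 837--861.

\bibitem{erdos} P. Erd\H os, \emph{On a lemma of Littlewood and Offord},
Bull. Amer. Math. Soc. \textbf{51} (1945), 898--902.

\bibitem{karagulyan} G. A. Karagulyan, \emph{On unboundedness of maximal operators for
directional Hilbert transforms}, Proc. Amer. Math. Soc. \textbf{135} (2007), 3133--3141.

\bibitem{keich} U. Keich, \emph{On $L^p$ bounds for Kakeya maximal functions and the
Minkowski dimension in $\R^2$}, Bull. London Math. Soc. \textbf{31} (1999), 213--221.

\bibitem{kpv} C. E. Kenig, G. Ponce and L. Vega, \emph{Oscillatory integrals and
regularity of dispersive equations}, Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

\bibitem{olevskii} A. M. Olevskii, \emph{Fourier Series with Respect to General
Orthogonal Systems}, Springer, 1975.

\bibitem{openai} OpenAI, \emph{Endpoint pointwise convergence for the Schr\"odinger
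equation in higher dimensions}, preprint, 2026, github.com/openai/math.

\bibitem{ss} P. Sj\"olin and J.-O. Str\"omberg, \emph{Convergence of sequences of
Schr\"odinger means}, J. Math. Anal. Appl. \textbf{483} (2020), 123580.

\bibitem{sw} E. M. Stein and N. J. Weiss, \emph{On the convergence of Poisson integrals},
Trans. Amer. Math. Soc. \textbf{140} (1969), 35--54.

\bibitem{wiener} N. Wiener, \emph{Generalized harmonic analysis},
Acta Math. \textbf{55} (1930), 117--258.

\bibitem{zhang} C. Zhang, \emph{Bochner--Riesz means and the Lusin conjecture on closed
manifolds}, arXiv:2612.26928.

\end{thebibliography}

\end{document}
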